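\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ind}{\perp\!\!\!\perp}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{DAG Associahedra from the Path Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The d-separation relations of a directed acyclic graph determine a coarsening of the normal fan of the permutohedron. Mohammadi, Uhler, Wang and Yu proved that this coarsening is the normal fan of a Minkowski sum of matroid polytopes. We give a short proof by elementary linear algebra, with a closed formula: the summands are the column matroids of all sets of rows of the matrix that counts directed paths. We then deduce the corresponding result for loopless mixed graphs.
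\end{abstract}

\maketitle

\section{Introduction}

A directed acyclic graph (DAG) determines a set of conditional independence (CI) relations through d-separation. Each relation labels some walls of the $S_n$ fan, and removing these walls leaves a coarser fan. Our goal is to explain, as directly as possible, why this fan comes from a polytope.

For an undirected graph the analogous fan is the normal fan of the graph associahedron, a Minkowski sum of simplices \cite{CD,MPSSW}. For DAGs, Mohammadi, Uhler, Wang and Yu \cite[Theorem~3.2]{MUWY} showed that the CI relations are those of a submodular function, and that the fan is the normal fan of a Minkowski sum of matroid polytopes, which they call a \emph{DAG associahedron}. They give two arguments. The first quotes the existence of a faithful Gaussian distribution and yields submodularity only, a conclusion also available from Studen\'y's theory of imsets \cite[Chapter~7]{Stu05}. The second yields the matroids. It brings each connecting path into a normal form of treks and canyons, glues uniform matroids along the path by parallel connection, and analyzes the flats of the result.

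In this paper we read all the matroids off one matrix. Let $P_{uv}$ be the number of directed paths from $u$ to $v$. We show that
\[
\omega(B)=\sum_{S\subseteq[n]}\rank P_{S,B}
\]
is a submodular function of the required kind. Conditioning on a set $K$ amounts to column operations on $P$, and after these operations d-separation says that a certain submatrix is block diagonal. If it is not, a shortest path through its nonzero entries picks out a set $S$ that detects the dependence. The proof uses no probability, no generic parameters and no normal form for paths, and the matroids need no construction.

Several of the ingredients have a history. Summing witnesses for individual dependences is the strategy of \cite{MUWY}, and in probabilistic form of Geiger and Pearl \cite{GP}. The closest use of the submatrices $P_{S,B}$ is by Sullivant, Talaska and Draisma \cite{STD}, who study them with indeterminate edge weights, using the Lindstr\"om--Gessel--Viennot lemma and Menger's theorem. With such weights they represent gammoids \cite{Mas,Lin}; see \cite{DASZ} for a recent application to causal models. Deleting the edges that leave $K$ is a known way to test d-separation \cite{Dar}, and our Lemma~\ref{lem:bipartite} is a variant of the criteria in \cite{MW,CDH}. The block diagonal and shortest path arguments are the classical ones that relate the connectivity of a matroid to the bipartite graph of a basis \cite{Kro}. Our contribution is the formula for $\omega$ and the proof obtained by combining these ideas.

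\section{Notation and background}

Let $[n]=\{1,\dots,n\}$. We follow the conventions of \cite{MUWY} and write, for example, $Kij$ for $K\cup\{i,j\}$. In a CI relation $i\ind j\mid K$, the elements $i,j\in[n]$ are distinct and $K\subseteq[n]\setminus\{i,j\}$. For a function $\omega:2^{[n]}\to\R$ put
\[
\delta_\omega(i,j\mid K)=\omega(Ki)+\omega(Kj)-\omega(Kij)-\omega(K).
\]
The function $\omega$ is \emph{submodular} if all these numbers are nonnegative.

\begin{defn}
A set of CI relations is \emph{submodular} if there is a submodular function $\omega$ with $\omega(\emptyset)=0$ such that $i\ind j\mid K$ belongs to the set exactly when $\delta_\omega(i,j\mid K)=0$.
\end{defn}

The maximal cones of the \emph{$S_n$ fan} are the chambers $\{w\in\R^n: w_{\pi_1}\ge\dots\ge w_{\pi_n}\}$, one for each permutation $\pi$. Two chambers share a wall when their permutations differ by exchanging two consecutive entries $i,j$. This wall is labeled $i\ind j\mid K$, where $K$ is the set of entries that precede both. A coarsening of the $S_n$ fan is determined by the walls it removes. It is \emph{associated} to a set of CI relations if it removes exactly the walls with labels in that set.

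The rank function of a matroid $M$ on $[n]$ is submodular. The \emph{matroid polytope} $\Pi_M$ is the convex hull of the indicator vectors of the bases of $M$. The following standard consequence of the greedy algorithm \cite{Edm} turns statements about ranks into statements about fans. Appendix~\ref{sec:greedy} contains the short proof.

\begin{lem}\label{lem:fan}
Let $\omega$ be the sum of the rank functions of matroids $M_1,\dots,M_p$ on $[n]$. The outer normal fan of $\Pi_{M_1}+\dots+\Pi_{M_p}$ coarsens the $S_n$ fan, and it removes a wall labeled $i\ind j\mid K$ if and only if $\delta_\omega(i,j\mid K)=0$.
\end{lem}

\section{Bayesian networks}

Let $\cG$ be a DAG on $[n]$. A \emph{walk} may repeat nodes and edges, and may traverse edges in either direction. An occurrence of an inner node on a walk is a \emph{collider} if the edges before and after it both point to it, and a \emph{noncollider} otherwise.

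\begin{defn}
A \emph{Bayes ball path} from $i$ to $j$ given $K$ is a walk from $i$ to $j$ whose colliders are in $K$ and whose noncolliders are outside $K$. If there is none, then $i$ and $j$ are \emph{d-separated} given $K$. The \emph{DAG gaussoid} of $\cG$ is the set of relations $i\ind j\mid K$ such that $i$ and $j$ are d-separated given $K$.
\end{defn}

Let $A$ be the adjacency matrix of $\cG$, so $A_{uv}=1$ if $u\to v$ and $A_{uv}=0$ otherwise. As $\cG$ is acyclic, we can form the \emph{path matrix}
\[
P=(I-A)^{-1}=I+A+\dots+A^{n-1}.
\]
Its entry $P_{uv}$ counts the directed paths from $u$ to $v$, including the path with no edges when $u=v$. Write $P_{S,B}$ for the submatrix with rows $S$ and columns $B$. For $S\subseteq[n]$, let $M_S$ be the matroid on $[n]$ given by the columns of $P_{S,[n]}$ over $\R$. Its rank function is
\[
r_S(B)=\rank P_{S,B}.
\]

We can now state the main theorem of \cite{MUWY}, with an explicit function and polytope.

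\begin{thm}[Main Theorem]\label{thm:main}
The DAG gaussoid of any DAG $\cG$ on $[n]$ is submodular, with submodular function $\omega=\sum_{S\subseteq[n]}r_S$. The associated coarsening of the $S_n$ fan is the normal fan of the Minkowski sum of matroid polytopes $\sum_{S\subseteq[n]}\Pi_{M_S}$.
\end{thm}

\begin{example}\label{ex:four}
The running example of \cite{MUWY} has edges $1\to3$, $2\to3$ and $3\to4$. Its path matrix is
\[
P=\begin{pmatrix}1&0&1&1\\0&1&1&1\\0&0&1&1\\0&0&0&1\end{pmatrix}.
\]
The bases of $M_{\{1,2\}}$ are all pairs except $\{3,4\}$. This is the matroid that is built in \cite[\S5]{MUWY} from the Bayes ball path $1\to3\to4\leftarrow3\leftarrow2$. \qed
\end{example}

\section{A construction of DAG associahedra from the path matrix}\label{sec:proof}

Fix $i$, $j$ and $K$. Let $\cG'$ be obtained from $\cG$ by deleting every edge whose tail is in $K$. Let $A'$ be its adjacency matrix and $Q=(I-A')^{-1}$ its path matrix. We first observe that $Q$ can replace $P$ on all sets containing $K$.

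\begin{lem}\label{lem:columns}
If $K\subseteq B\subseteq[n]$, then $r_S(B)=\rank Q_{S,B}$ for every $S\subseteq[n]$.
\end{lem}

\begin{proof}
The matrix $E=Q^{-1}-P^{-1}=A-A'$ vanishes outside the rows indexed by $K$, and
\[
P-Q=PEQ=QEP.
\]
So every column of $P-Q$ is a linear combination of the columns of $P$ indexed by $K$, and also of the columns of $Q$ indexed by $K$. Hence $P_{[n],B}$ and $Q_{[n],B}$ have the same column space. Now project onto the coordinates in $S$.
\end{proof}

Let $H$ be the bipartite graph whose vertices are the rows and the columns of $Q_{[n],Kij}$ and whose edges are the nonzero entries. Thus row $u$ is adjacent to column $c$ exactly when $\cG'$ has a directed path from $u$ to $c$.

\begin{lem}\label{lem:bipartite}
There is a Bayes ball path from $i$ to $j$ given $K$ if and only if columns $i$ and $j$ lie in the same connected component of $H$.
\end{lem}

\begin{proof}
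The tails of the edges of a walk are its noncolliders and possibly its endpoints. As $i,j\notin K$, a Bayes ball path is therefore the same as a walk in $\cG'$ from $i$ to $j$ with all colliders in $K$.

Cut such a walk at its colliders. Each piece has the form $c\leftarrow\cdots\leftarrow u\to\cdots\to c'$ with $c,c'\in Kij$, where $u$ may be an end of the piece. Row $u$ is adjacent to columns $c$ and $c'$, so the pieces connect column $i$ to column $j$ in $H$.

Conversely, take a shortest path in $H$ from column $i$ to column $j$, and replace each of its edges by a directed path of $\cG'$. This gives a walk in $\cG'$ from $i$ to $j$. Its colliders can occur only at the intermediate columns, and these are in $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each $r_S$ is submodular and vanishes on $\emptyset$, so the same holds for $\omega$. By Lemmas~\ref{lem:fan} and~\ref{lem:bipartite}, it suffices to show that $\delta_{r_S}(i,j\mid K)=0$ for all $S$ if and only if columns $i$ and $j$ lie in different components of $H$. By Lemma~\ref{lem:columns} we may compute the four ranks involved from $Q$.

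Suppose the components are different. Let $K_1\subseteq K$ consist of the columns in the component of column $i$, and let $K_2=K\setminus K_1$. No row of $Q$ has nonzero entries in both $K_1i$ and $K_2j$, so ranks add over these two blocks of columns. For every $S$ we get
\[
r_S(Ki)-r_S(K)=\rank Q_{S,K_1i}-\rank Q_{S,K_1}=r_S(Kij)-r_S(Kj),
\]
that is, $\delta_{r_S}(i,j\mid K)=0$.

Suppose the components are the same, and let $i=c_0,u_1,c_1,\dots,u_m,c_m=j$ be a shortest path in $H$, with columns $c_t$ and rows $u_t$. Put
\[
L=K\setminus\{c_1,\dots,c_{m-1}\},\qquad S=\{u_1,\dots,u_m\}\cup L.
\]
For $k\in K$, row $k$ of $Q$ is the unit vector $e_k$, because no edge of $\cG'$ leaves $k$. Each row $u_t$ has two nonzero entries, so $u_t\notin K$ and $|S|=|K|+1$. Since the path is shortest, row $u_t$ is adjacent to column $c_s$ only for $s=t-1$ and $s=t$. With the rows in the order $u_1,\dots,u_m,L$ and the columns in the order $c_0,\dots,c_m,L$, we thus have
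\[
Q_{S,Kij}=
\left(\begin{array}{cccc|c}
\bullet&\bullet&&&*\\
&\ddots&\ddots&&\vdots\\
&&\bullet&\bullet&*\\ \hline
0&\cdots&\cdots&0&I
\end{array}\right),
\]
where each $\bullet$ is nonzero and blank entries are zero. Deleting column $c_0$ or column $c_m$ makes the upper left block triangular with nonzero diagonal. Hence $r_S(Ki)=r_S(Kj)=|K|+1$. As $r_S(Kij)\le|S|=|K|+1$ and $r_S(K)\le|K|$, we conclude that $\delta_{r_S}(i,j\mid K)>0$.
\end{proof}

\begin{example}[Example~\ref{ex:four} continued]
Let $K=\{3\}$, $i=1$ and $j=4$. The edge $3\to4$ is deleted, so row $4$ and column $4$ form a component of $H$, and $1\ind4\mid3$. Now let $K=\{4\}$, $i=1$ and $j=2$. Then $Q=P$, and the shortest path in $H$ passes through column $1$, row $1$, column $4$, row $2$ and column $2$. The proof selects $S=\{1,2\}$, and indeed $\{1,4\}$ and $\{2,4\}$ are bases of $M_S$. \qed
\end{example}

\begin{remark}
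The proof also supplies the faithful Gaussian distribution that is quoted in \cite[\S4]{MUWY}. Let $\Sigma=P^{T}\operatorname{diag}(\phi_1,\dots,\phi_n)P$ with all $\phi_s>0$. As in \cite[Lemma~3.2]{STD}, the Cauchy--Binet formula gives
\[
\det\Sigma_{Ki,Kj}=\sum_{|S|=|K|+1}\det P_{S,Ki}\,\det P_{S,Kj}\prod_{s\in S}\phi_s .
\]
By the proof above, some term is nonzero exactly when $i$ and $j$ are not d-separated given $K$. So unit edge weights and generic error variances $\phi_s$ already give a faithful distribution. \qed
\end{remark}

\section{Extension to mixed graphs}

In \cite[\S6]{MUWY} the main theorem is extended to loopless mixed graphs by generalizing the matroid construction. Here we deduce the extension from the case of DAGs. Nothing in this section is needed for Theorem~\ref{thm:main}.

We use the definitions of Sadeghi and Lauritzen \cite{SL}. A \emph{loopless mixed graph} may have undirected, directed and bidirected edges between distinct nodes. A \emph{path} has no repeated nodes, and an inner node is a \emph{collider} if both of its edges on the path have an arrowhead at it. A path is \emph{m-connecting} given $K$ if no noncollider is in $K$ and every collider $v$ has a directed path $\beta_v$ to a node of $K$, possibly with no edges. The relation $i\ind j\mid K$ holds for the graph if no such path joins $i$ and $j$. We will use the standard fact that in a DAG two nodes are joined by an m-connecting path given $K$ if and only if they are joined by a Bayes ball path given $K$ \cite{Sha,Stu98}.

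The next lemma is a version of the path simplification in \cite{GP} and \cite[\S6]{MUWY}.

\begin{lem}\label{lem:tree}
If $i$ and $j$ are joined by an m-connecting path given $K$, then this path $\alpha$ and the paths $\beta_v$ can be chosen so that the $\beta_v$ are pairwise disjoint and each $\beta_v$ meets $\alpha$ only in $v$.
\end{lem}

\begin{proof}
Minimize the sum of the lengths of $\alpha$ and all the $\beta_v$. Then only the last node of each $\beta_v$ is in $K$. If some $\beta_v$ returns to $\alpha$, first at $w$, replace the part of $\alpha$ between $v$ and $w$ by the part of $\beta_v$ between them. If none returns but $\beta_v$ meets another $\beta_{v'}$, first at $w$, replace the part of $\alpha$ between $v$ and $v'$ by $v\to\cdots\to w\leftarrow\cdots\leftarrow v'$.

In both cases we obtain a path from $i$ to $j$ on which the nodes of the inserted part, other than $w$, are noncolliders outside $K$. If $w$ is a collider on the new path, let $\beta_w$ be the rest of $\beta_v$. If $w$ is a noncollider on it, then it was one on $\alpha$, so $w\notin K$. The new path is thus m-connecting and the sum of lengths has decreased, a contradiction.
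\end{proof}

\begin{thm}\label{thm:mixed}
The CI relations of any loopless mixed graph $\cG$ on $[n]$ are submodular, and the associated coarsening of the $S_n$ fan is the normal fan of a Minkowski sum of matroid polytopes.
\end{thm}

\begin{proof}
Suppose $i\ind j\mid K$ fails for $\cG$, and choose $\alpha$ and the $\beta_v$ as in Lemma~\ref{lem:tree}. Their union, with the other nodes of $[n]$ left isolated, is a forest $T\subseteq\cG$. The colliders cut $\alpha$ into segments. In each segment, subdivide one edge by a new node and direct all edges of the segment away from that node. Keeping the $\beta_v$ as they are, we obtain a DAG $\cD$.

In both $T$ and $\cD$, two arrowheads meet only where $\alpha$ passes through one of its colliders $v$, and the directed paths from $v$ reach exactly the nodes of $\beta_v$. So $T$ and $\cD$ have the same CI relations on $[n]$. These include all the relations of $\cG$, since $T\subseteq\cG$, but they do not include $i\ind j\mid K$.

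Apply Theorem~\ref{thm:main} to $\cD$ and restrict the matroids to $[n]$. The sum $\omega$ of their rank functions has $\delta_\omega=0$ on all the relations of $\cG$, and $\delta_\omega(i,j\mid K)>0$. Add these functions over all relations that fail for $\cG$, and apply Lemma~\ref{lem:fan}.
\end{proof}

\appendix
\section{A proof of Lemma~\ref{lem:fan}}\label{sec:greedy}

Let $w_{\pi_1}>\dots>w_{\pi_n}$ and $F_t=\{\pi_1,\dots,\pi_t\}$. A basis $B$ of a matroid with rank function $r$ has weight
\[
\sum_{b\in B}w_b=\sum_{t<n}(w_{\pi_t}-w_{\pi_{t+1}})\,|B\cap F_t|+w_{\pi_n}r([n]).
\]
We have $|B\cap F_t|\le r(F_t)$, with equality for all $t$ precisely for the basis $\{\pi_t: r(F_t)>r(F_{t-1})\}$. So this is the unique basis of maximum weight. Maximizers add under Minkowski sums, so $w$ is maximized on $\Pi_{M_1}+\dots+\Pi_{M_p}$ at the single vertex $x^\pi$ with coordinates
\[
x^\pi_{\pi_t}=\omega(F_t)-\omega(F_{t-1}).
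\]
This vertex depends only on $\pi$, so the normal fan coarsens the $S_n$ fan. If $\pi$ lists $K$, then $i$, then $j$, and $\tau$ is obtained from $\pi$ by exchanging $i$ and $j$, then
\[
x^\pi-x^\tau=\delta_\omega(i,j\mid K)\,(e_i-e_j).
\]
The wall between the two chambers is removed exactly when $x^\pi=x^\tau$, that is, when $\delta_\omega(i,j\mid K)=0$. \qed

\end{document}
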